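# Bijective and non-degenerate cohomology classes over all finite solvable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben David and Ginosar matched non-degenerate 2-cohomology classes on an extension $1\to A\to G\to Q\to1$ with bijective 1-cohomology classes of $Q$, assuming that $A$ is abelian, isotropic and of order $|Q|$. Their theorem reaches only classes with a normal Lagrangian, and only quotients $Q$ that are involutive Yang–Baxter groups. We extend the correspondence to arbitrary kernels and determine its range: the quotients that occur are exactly the finite solvable groups. The kernel can always be chosen nilpotent and the extension split, but the nilpotency class cannot be bounded. In particular, every finite solvable group is a retract of a group of central type and a retract of an involutive Yang–Baxter group.

## 1. Introduction

Groups are finite unless stated otherwise. We write $\hat N=\operatorname{Hom}(N,\mathbb C^*)$ and normalize all 2-cocycles. A class $[c]\in H^2(G,\mathbb C^*)$ is *non-degenerate* if the twisted group algebra $\mathbb C^cG$ is simple, and $G$ is then *of central type*. Such groups are solvable, by Howlett and Isaacs [HI].

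A group $\Gamma$ is an *involutive Yang–Baxter (IYB) group* if it has a bijective 1-cocycle $\pi:\Gamma\to M$ with values in some $\Gamma$-module. Equivalently, it has a simply transitive affine action $\gamma\cdot x=\gamma(x)+\pi(\gamma)$ on an abelian group $M$.

### 1.1 Known results

Etingof and Gelaki [EG] showed that a bijective $\pi\in Z^1(\Gamma,\hat A)$ gives a non-degenerate cocycle on $A\rtimes\Gamma$:

$$c_\pi(a\gamma,a'\gamma')=\langle\pi(\gamma^{-1}),a'\rangle .\tag{1}$$

Ben David and Ginosar generalized this as follows.

**Theorem A** [BG]. *Let $1\to A\to G\to Q\to1$ be an extension with class $[\beta]$, where $A$ is abelian and $|A|=|Q|$. Modulo inflation from $Q$, the non-degenerate classes on $G$ that are trivial on $A$ are in bijection with the bijective classes $[\pi]\in H^1(Q,\hat A)$ such that $[\beta]\cup[\pi]=0$ in $H^3(Q,\mathbb C^*)$.*

The construction was extended to locally compact groups in [BGNT1]. For finite groups the theorem has two limitations.

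First, it describes exactly the classes that have a normal Lagrangian, that is, a normal subgroup of order $\sqrt{|G|}$ on which the class is trivial. Not every non-degenerate class has one [BGM]. Beyond this case, there is a criterion for classes that are trivial on two complementary subgroups [BGNT2]. There is also Clifford–Mackey theory over an arbitrary normal subgroup, worked out for this setting by Ginosar and Schnabel [GS].

Second, the quotients $Q$ that carry a bijective class are exactly the IYB groups (compare [GS, Theorem F]). These include the solvable groups whose Sylow subgroups have class at most two [MBJ]. They do not include all solvable groups [Ba], and the smallest exception has order 384 [CV].

For an arbitrary solvable group, the best results I know are embedding theorems. It is a *subgroup* of a group of central type (Gagola [Ga]) and a *subgroup* of an IYB group (Cedó, Jespers and del Río [CJR]).

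### 1.2 Results

Let $1\to N\to G\to Q\to1$ be any extension and let $\nu\in Z^2(N,\mathbb C^*)$. Put $B=\mathbb C^\nu N=\bigoplus_n\mathbb Cu_n$, and let $\operatorname{Bl}(\nu)$ be the set of primitive central idempotents of $B$. A *$\nu$-lift* is a homomorphism $\rho:G\to\operatorname{Aut}(B)$ such that

$$\rho_g(u_n)\in\mathbb C^*u_{gng^{-1}},\qquad \rho_n=\operatorname{Ad}(u_n)\qquad(g\in G,\ n\in N).$$

Each $\chi\in\hat N$ defines an automorphism $t_\chi(u_n)=\chi(n)u_n$ of $B$. Let $H^1_\nu(G,N)$ be the set of $\nu$-lifts up to conjugation by the $t_\chi$.

A lift makes $Q$ act on $\operatorname{Bl}(\nu)$. We call the lift and its class *bijective* if this action is simply transitive. Each class has an obstruction $o[\rho]\in H^3(Q,\mathbb C^*)$, defined in §2. A class $[c]$ on $G$ that restricts to $[\nu]$ gives a class of lifts $[\rho_c]$, by conjugation in $\mathbb C^cG$.

**Theorem 1 (the correspondence).** *Suppose $|\operatorname{Bl}(\nu)|=|Q|$. Then $[c]\mapsto[\rho_c]$ is a bijection between*

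- *the non-degenerate classes on $G$ restricting to $[\nu]$, modulo inflation from $Q$, and*
- *the bijective classes $[\rho]\in H^1_\nu(G,N)$ with $o[\rho]=0$.*

*Every non-degenerate class on a non-trivial group arises in this way with $Q\ne1$.*

Theorem A is the case in which $N$ is abelian and $\nu=1$. We say that $Q$ is *realized over $N$* if, for some extension and some $\nu$, there is a bijective class with zero obstruction. The main result is that every solvable group is realized.

**Theorem 2 (the range).** *Let $Q$ be a solvable group. There are a group $\Gamma=K\rtimes Q$ and a bijective 1-cocycle $\pi:\Gamma\to M$ such that the groups*

$$A=\hat M,\qquad N=A\rtimes K,\qquad G=A\rtimes\Gamma=N\rtimes Q$$

*have the following properties.*

*(a) $N$ is nilpotent, and every prime dividing $|N|$ divides $|Q|$. If $Q$ has a series of normal subgroups with elementary abelian factors, at most $\ell$ of them for any one prime, then $N$ can be taken of derived length at most $\ell$.*

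*(b) The lift over $N$ defined by $c_\pi$ is bijective. Thus $Q$ is realized over $N$ by a split extension.*

*(c) For every $[\alpha]\in H^2(Q,\mathbb C^*)$ there is a splitting $j:Q\to G$ with $j^*[c_\pi]=[\alpha]$.*

By (c) and [HI], every non-degenerate class, with or without a Lagrangian, is the restriction to a retract of a class (1) built from a bijective 1-cocycle.

**Theorem 3 (sharpness).**

*(a) $Q$ is realized over an abelian group if and only if it is IYB.*

*(b) For every prime $p$ and every $d$, there is a $p$-group that is not isomorphic to $G/N$ for any group $G$ of central type and any nilpotent normal subgroup $N$ of class at most $d$.*

**Corollary 4.** *The following are equivalent for a finite group $Q$.*

1. *$Q$ is solvable.*
2. *$Q$ is realized over some group.*
3. *Some semidirect product $N\rtimes Q$ with $N$ nilpotent is of central type.*
4. *Some semidirect product $K\rtimes Q$ with $K$ nilpotent is IYB.*
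5. *$Q$ is a quotient of a group of central type.*

*Proof.* By Theorem 2, condition 1 implies 2, 3 and 4. Condition 2 implies 5 by Theorem 1, condition 3 implies it trivially, and condition 4 implies it by (1). Finally, 5 implies 1 by [HI]. ∎

This replaces "subgroup" by "retract" in the theorems of [Ga] and [CJR]. Theorems 2 and 3 also show that, for every prime $p$, some IYB $p$-group has a retract that is not IYB.

In the original setting of Theorem A, the same method removes the cup product condition at a small cost.

**Corollary 5.** *Let $1\to A\to E\to Q\to1$ be an extension with $A$ abelian of squarefree exponent, and suppose that $H^1(Q,\hat A)$ contains a bijective class. Whatever the value of the cup product, some semidirect product $N\rtimes E$ with $N$ nilpotent of class at most two is of central type.*

**What is new.** Theorem 1 is assembled from standard tools: crossed modules and crossed pairs [Br, Hu], and Clifford theory [GS]. The substance lies in Theorems 2 and 3(b) and their corollaries, which to my knowledge are new. The key step is Lemma 3.1. The classification of finite simple groups enters only through [HI], and is not used in Theorems 2 and 3.

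## 2. The correspondence

Choose a section $s:Q\to G$ with $s(1)=1$, and write $s(q)s(r)=\beta(q,r)s(qr)$. For a $\nu$-lift $\rho$, define scalars $\omega(q,r,t)$ by

$$\rho_{s(q)}(u_{\beta(r,t)})\,u_{\beta(q,rt)}=\omega(q,r,t)\,u_{\beta(q,r)}\,u_{\beta(qr,t)}.$$

The lift makes the map $\{\lambda u_n:\lambda\in\mathbb C^*,\ n\in N\}\to G$ a crossed module with kernel $\mathbb C^*$ and cokernel $Q$, and $\omega$ is its usual 3-cocycle [Br, IV.5]. So $o[\rho]=[\omega]$ does not depend on the choices. It depends only on the class of $\rho$, because equivalent lifts give isomorphic crossed modules.

**The case of Theorem A.** Let $N=A$ be abelian and $\nu=1$. The lifts factor through $Q$ and are the maps

$$\rho_q(u_a)=\langle\pi(q),q(a)\rangle^{-1}u_{q(a)},\qquad \pi\in Z^1(Q,\hat A).$$

Equivalent lifts correspond to cohomologous cocycles. We get $\omega(q,r,t)=\langle\pi(q),q(\beta(r,t))\rangle^{-1}$, so $o[\rho]=-[\beta]\cup[\pi]$. The primitive idempotents are $e_\chi=|A|^{-1}\sum_a\chi(a)^{-1}u_a$, and $\rho_q(e_\chi)=e_{q(\chi)\pi(q)}$. Hence $|\operatorname{Bl}(\nu)|=|A|$, and $\rho$ is bijective exactly when $\pi$ is.

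The next lemma is standard Clifford theory; compare [GS, Theorem A].

**Lemma 2.1.** *Let $c\in Z^2(G,\mathbb C^*)$ restrict to $\nu$, and let $S\le Q$ be the stabilizer of some $e\in\operatorname{Bl}(\nu)$. There is $\alpha\in Z^2(S,\mathbb C^*)$ such that $c$ is non-degenerate if and only if $Q$ is transitive on $\operatorname{Bl}(\nu)$ and $\alpha$ is non-degenerate.*

*Proof.* Write $R=\mathbb C^cG=\bigoplus_qBv_q$ with $v_q=u_{s(q)}$. Then $eRe=\bigoplus_{q\in S}eBv_q$, and $eB$ is a matrix algebra. By the Skolem–Noether theorem, for $q\in S$ we can multiply $ev_q$ by a unit of $eB$ to get an element $w_q$ that centralizes $eB$. Then $w_qw_r=\alpha(q,r)w_{qr}$ with scalars $\alpha(q,r)$, so $eRe\cong eB\otimes\mathbb C^\alpha S$.

The sum of the $Q$-orbit of $e$ is a central idempotent of $R$. If $R$ is simple, this sum is 1, so $Q$ is transitive, and the corner $eRe$ is simple. Conversely, transitivity gives $ReR=R$, so $R$ is simple if $eRe$ is. ∎

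*Proof of Theorem 1.* Suppose $[c]$ restricts to $[\nu]$. The part of $\mathbb C^cG$ supported on $N$ is isomorphic to $B$ as an $N$-graded algebra, and the isomorphism is unique up to some $t_\chi$. So $[\rho_c]$ is well defined. With $\rho=\rho_c$, the multiplication of $\mathbb C^cG=\bigoplus_qBv_q$ has the form

$$(bv_q)(b'v_r)=f(q,r)\,b\,\rho_{s(q)}(b')\,u_{\beta(q,r)}\,v_{qr}\tag{2}$$

for a normalized cochain $f\in C^2(Q,\mathbb C^*)$.

Conversely, take any lift $\rho$ and any normalized $f$, and define a product by (2). Since $\rho_{s(q)}\rho_{s(r)}=\operatorname{Ad}(u_{\beta(q,r)})\rho_{s(qr)}$, associativity reduces to $(v_qv_r)v_t=v_q(v_rv_t)$. This says

$$f(q,r)f(qr,t)=\omega(q,r,t)f(r,t)f(q,rt).$$

As $\omega$ is normalized, a normalized solution $f$ exists exactly when $o[\rho]=0$. The resulting algebra is a twisted group algebra of $G$, in which $u_nv_q$ has degree $ns(q)$, and its lift is $\rho$.

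The solutions $f$ form a coset of the group of 2-cocycles of $Q$. Multiplying $f$ by a cocycle multiplies the cocycle of $G$ by its inflation. Therefore $[c]\mapsto[\rho_c]$ is a bijection from all classes restricting to $[\nu]$, modulo inflation, onto all classes $[\rho]$ with $o[\rho]=0$.

When $|\operatorname{Bl}(\nu)|=|Q|$, a transitive action of $Q$ has $S=1$. By Lemma 2.1, $c$ is then non-degenerate exactly when $\rho_c$ is bijective.

Finally, let $c$ be non-degenerate on $G\ne1$. By [HI], $G$ has a normal subgroup $N$ of prime index. In Lemma 2.1 the group $S$ is cyclic, so $\mathbb C^\alpha S$ is both commutative and simple. Hence $S=1$, and $\rho_c$ is bijective. ∎

## 3. Making an extension act affinely

Fix a prime $p$. A *$p$-affine action* of a group is a transitive affine action on a finite $\mathbb F_p$-vector space whose point stabilizers have order prime to $p$.

**Lemma 3.1.** *Suppose that $\Gamma$ has a $p$-affine action on $X$. Let $1\to U\to E\to\Gamma\to1$ be any extension in which $U$ is an elementary abelian $p$-group. Then there is a finite $\mathbb F_p\Gamma$-module $V$ such that $V\rtimes E$ has a $p$-affine action. If $X$ is a point, one can take $V=0$.*

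The extension class vanishes once $U$ is enlarged to the module of all functions $X\to U$. Evaluation of such a function at $x$ is polynomial in $x$ rather than affine. We break the evaluation into affine steps, and add one group generator for each coordinate this introduces. This is an equivariant version of Higman's linearization trick for polynomial matrices.

*Proof.* Tensor products are over $\mathbb F_p$, with the diagonal action. Write $\bar e\in\Gamma$ for the image of $e\in E$.

**Step 1: functions on $X$.** Let $\mathcal O$ be the $\Gamma$-module of all functions $X\to\mathbb F_p$. It is induced from a subgroup of order prime to $p$, so it is projective.

Let $L\subseteq\mathcal O$ be the submodule of affine functions, and put $r=(p-1)\dim X$. Every function on $X$ is a polynomial of degree at most $r$, and $1\in L$. So the multiplication map $\mu:L^{\otimes r}\to\mathcal O$ is onto. By projectivity there is a $\Gamma$-linear map $\sigma:\mathcal O\to L^{\otimes r}$ with $\mu\sigma=\mathrm{id}$.

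**Step 2: the modules.** Put

$$V_i=L^{\otimes i}\otimes U,\qquad V=V_1\oplus\dots\oplus V_r,\qquad T=V_0\oplus V=U\oplus V.$$

For $x\in X$ define $D_x\in\operatorname{End}(T)$ by $D_xV_0=0$ and

$$D_x(l_1\otimes l_2\otimes\dots\otimes l_i\otimes u)=l_1(x)\,l_2\otimes\dots\otimes l_i\otimes u .$$

The operator $D_x$ is nilpotent and depends affinely on $x$. Since $(\gamma l)(\gamma\cdot x)=l(x)$, we have

$$\gamma D_x=D_{\gamma\cdot x}\,\gamma\qquad(\gamma\in\Gamma).\tag{3}$$

Let $\varepsilon_x:T\to U$ be the linear map that equals $D_x^{\,i}$ on $V_i$. Then

$$\varepsilon_x\big((1-D_x)v\big)=0\qquad(v\in V).\tag{4}$$

**Step 3: a cocycle on $E$.** The module $\mathcal O\otimes U$ is projective, so $H^2(\Gamma,\mathcal O\otimes U)=0$. The subgroup $U$ acts trivially on it, and the inflation–restriction sequence contains

$$H^1(E,\mathcal O\otimes U)\to\operatorname{Hom}_\Gamma(U,\mathcal O\otimes U)\to H^2(\Gamma,\mathcal O\otimes U)=0 .$$

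Hence there is a 1-cocycle $z_0:E\to\mathcal O\otimes U$ with $z_0(u)=1\otimes u$ for all $u\in U$. Put $z=(\sigma\otimes\mathrm{id})z_0$. This is a 1-cocycle $E\to V_r\subseteq T$, and

$$\varepsilon_x(z(u))=(\mu\sigma(1))(x)\,u=u\qquad(u\in U).\tag{5}$$

**Step 4: the action.** Let $e\in E$ and $v\in V$ act on $X\times T$ by

$$e\cdot(x,t)=\big(\bar e\cdot x,\ \bar et+z(e)\big),\qquad v\cdot(x,t)=\big(x,\ t+(1-D_x)v\big).\tag{6}$$

These formulas define affine actions of $E$ and of $V$. By (3),

$$e\cdot\big(v\cdot(x,t)\big)=\big(\bar e\cdot x,\ \bar et+z(e)+(1-D_{\bar e\cdot x})\bar ev\big)=(\bar ev)\cdot\big(e\cdot(x,t)\big).$$

So together they define an affine action of $V\rtimes E$.

**Step 5: orbits and stabilizers.** The kernel of $V\rtimes E\to\Gamma$ is $V\times U$. It acts on the fibre $\{x\}\times T$ by translations, through the linear map

$$\Phi_x(v,u)=(1-D_x)v+z(u).$$

Suppose $\Phi_x(v,u)=0$. Applying $\varepsilon_x$ and using (4) and (5) gives $u=0$. Then $v=0$, because $1-D_x$ is invertible. Since $|V\times U|=|T|$, the map $\Phi_x$ is bijective.

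Thus $V\times U$ is simply transitive on every fibre. As $\Gamma$ is transitive on $X$, the group $V\rtimes E$ is transitive on $X\times T$. The stabilizer of $(x,t)$ meets $V\times U$ trivially, so it embeds in the stabilizer of $x$ in $\Gamma$. Its order is therefore prime to $p$.

If $X$ is a point, then $r=0$ and $V=0$. ∎

**Proposition 3.2.** *Let $Q$ have a series of normal subgroups with non-trivial elementary abelian factors, exactly $\ell$ of which are $p$-groups. Then $Q$ acts on a $p$-group $K_p$ of derived length at most $\max(\ell-1,0)$ in such a way that $K_p\rtimes Q$ has a $p$-affine action.*

*Proof.* We use induction on the length of the series. The trivial group acts on a point. Otherwise, let $U$ be the last non-trivial term. By induction, some $\Gamma=\bar K\rtimes(Q/U)$ has a $p$-affine action on a space $X$. Put $E=\bar K\rtimes Q$. Since $U$ centralizes $\bar K$, it is normal in $E$, and $E/U=\Gamma$.

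If $p\nmid|U|$, the action of $E$ on $X$ is $p$-affine, and we take $K_p=\bar K$.

If $U$ is a $p$-group, Lemma 3.1 gives a $p$-affine action of $V\rtimes E=(V\rtimes\bar K)\rtimes Q$. We take $K_p=V\rtimes\bar K$, which raises the derived length by at most one. When $\ell=1$, the group $\Gamma=Q/U$ has order prime to $p$. Then $X$ is a point, $V=0$ and $K_p=1$. ∎

## 4. Proofs of Theorem 2 and Corollary 5

We first combine the primes. This step is standard; compare [CV, Lemma 2.3].

**Lemma 4.1.** *For each prime $p$ dividing $|Q|$, let $K_p$ be a $p$-group such that $K_p\rtimes Q$ has a $p$-affine action on $X_p$. Then $\Gamma_0=(\prod_pK_p)\rtimes Q$ acts affinely and simply transitively on $X=\prod_pX_p$.*

*Proof.* Let $\Gamma_0$ act on $X_p$ through its quotient $K_p\rtimes Q$. The number $|X_p|$ is the $p$-part of $|K_p\rtimes Q|$, which is the $p$-part of $|\Gamma_0|$. So $|X|=|\Gamma_0|$. An orbit in $X$ maps equivariantly onto each $X_p$, so its size is divisible by each $|X_p|$. It is therefore all of $X$. ∎

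**Lemma 4.2.** *Let $\pi:\Gamma\to M$ be a bijective 1-cocycle, let $A=\hat M$, and let $K$ be normal in $\Gamma$. Then the cocycle $c_\pi$ on $A\rtimes\Gamma$ defines a bijective lift over $N=A\rtimes K$.*

*Proof.* Let $\Gamma$ act affinely on $M$, and form the skew group algebra $\mathbb C^M\rtimes\Gamma$ over the algebra of functions on $M$. Viewing characters as functions, the elements $a\gamma$ with $a\in A$ and $\gamma\in\Gamma$ form a basis. Since $\gamma^{-1}\cdot x=\gamma^{-1}(x)+\pi(\gamma^{-1})$, we have

$$\gamma a\gamma^{-1}=a(\pi(\gamma^{-1}))\,\gamma(a).$$

So this algebra is $\mathbb C^{c_\pi}(A\rtimes\Gamma)$, and its part supported on $N$ is $\mathbb C^M\rtimes K$.

As $K$ acts freely on $M$, the algebra $\mathbb C^M\rtimes K$ is a direct sum of matrix algebras, one for each $K$-orbit. Its primitive central idempotents are the indicator functions of these orbits. The group $\Gamma/K$ permutes them simply transitively. ∎

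*Proof of Theorem 2.* Take $K_p$ and $X_p$ from Proposition 3.2, and $\Gamma_0$ and $X$ from Lemma 4.1. Let $m=|Q|$, and let $I$ be the augmentation ideal of $(\mathbb Z/m)[Q]$. Put

$$K=I\times\prod_pK_p,\qquad\Gamma=K\rtimes Q,\qquad M=I\times X.$$

Let $I$ act on $M$ by translation of the first factor, and let $\prod_pK_p$ act on the second factor. Let $Q$ act by

$$q\cdot(y,x)=(qy+q-1,\ q\cdot x).$$

This is an affine action of $\Gamma$. It is simply transitive, because $I$ is simply transitive on each fibre over $X$ and $\Gamma/I=\Gamma_0$ is simply transitive on $X$. Let $\pi(\gamma)=\gamma\cdot0$ be the corresponding bijective cocycle.

(a) The linear action of $I$ on $M$ is trivial, and $K_p$ acts only on $X_p$. Hence

$$N=\hat I\times I\times\prod_p\big(\hat X_p\rtimes K_p\big).$$

Each $\hat X_p\rtimes K_p$ is a $p$-group of derived length at most $\ell$, and $I$ is abelian of exponent dividing $|Q|$.

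(b) The lift is bijective by Lemma 4.2. Its obstruction vanishes because it comes from a cocycle on $G$.

(c) The class $[\alpha]$ is killed by $m$, so we may choose $\alpha$ with values in the $m$-th roots of unity. The elements $q^{-1}-1$ with $q\ne1$ form a $\mathbb Z/m$-basis of $I$. So for $r\in Q$ we can define $\eta(r)\in\hat I\subseteq A$ by

$$\eta(r)(q^{-1}-1)=\alpha(q,r).$$

This formula also holds for $q=1$. Since $r^{-1}(q^{-1}-1)=((qr)^{-1}-1)-(r^{-1}-1)$, the cocycle identity gives

$$\big(\eta(r)\cdot r(\eta(t))\big)(q^{-1}-1)=\frac{\alpha(q,r)\,\alpha(qr,t)}{\alpha(r,t)}=\alpha(q,rt).$$

Thus $\eta$ is a 1-cocycle, and $j(q)=\eta(q)q$ is a splitting of $G\to Q$. The $I$-component of $\pi(q^{-1})$ is $q^{-1}-1$, so (1) gives

$$c_\pi(j(q),j(r))=\eta(r)(q^{-1}-1)=\alpha(q,r).\qquad∎$$

*Proof of Corollary 5.* Write $A=A_p\times A_{p'}$. The $p$-component of the bijective cocycle gives a $p$-affine action of $Q$ on $\hat A_p$. Apply Lemma 3.1 to $1\to A_p\to E/A_{p'}\to Q\to1$, and call the resulting module $K_p$. Pulling the action back to $K_p\rtimes E$ keeps it $p$-affine.

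By Lemma 4.1, $K\rtimes E$ has a bijective cocycle into a module $M$, where $K=\prod_pK_p$ is abelian. By (1), $N\rtimes E$ is of central type for $N=\hat M\rtimes K$.

By (6), the linear part of $v\in K_p$ is $(x,t)\mapsto(x,\ t-(D_x-D_0)v)$. So $(v-1)(v'-1)$ acts as zero on $M$, and hence on $\hat M$, for all $v,v'\in K$. Therefore $[N,N]=[\hat M,K]$ is central in $N$. ∎

## 5. Proof of Theorem 3

### 5.1 What a nilpotent kernel forces

**Lemma 5.1.** *Let $c$ be non-degenerate on $G$, and let $A$ be an abelian normal subgroup. Then $\Omega=\operatorname{Bl}(c|_A)$ can be identified with an abelian group on which $G$ acts transitively and affinely, with $C_G(A)$ acting by translations. Moreover, $|\Omega|$ is the order of the radical of the alternating bicharacter $c(a,a')/c(a',a)$ of $A$.*

*Proof.* The centre of $\mathbb C^cA$ is spanned by the $u_a$ with $a$ in the radical. This gives the formula for $|\Omega|$.

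Only scalars are fixed by all $t_\chi$ with $\chi\in\hat A$. So the sum of any $\hat A$-orbit in $\Omega$ is 1, and $\hat A$ is transitive on $\Omega$. As $\hat A$ is abelian, $\Omega$ is a torsor under a quotient of $\hat A$.

The identity $\rho_gt_\chi\rho_g^{-1}=t_{g(\chi)}$ shows that $G$ acts affinely on this torsor. It acts transitively by Lemma 2.1. If $g$ centralizes $A$, then $\rho_g$ preserves each line $\mathbb Cu_a$, so it equals some $t_\chi$. ∎

*Proof of Theorem 3(a).* If $Q$ is realized over an abelian group, Theorem 1 and Lemma 5.1 give a simply transitive affine action of $Q$. So $Q$ is IYB. The converse is Lemma 4.2 with $K=1$. ∎

**Lemma 5.2.** *Let $G$ be of central type, and let $N$ be a nilpotent normal subgroup of class at most $d$. Then there is a chain*

$$G/N=Q_0\ge Q_1\ge\dots\ge Q_d$$

*in which $Q_d$ is of central type, and each $Q_{i+1}$ is a point stabilizer for a transitive affine action of $Q_i$ on a finite abelian group.*

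*Proof.* We use induction on $d$. If $d=0$, then $N=1$ and there is nothing to prove.

Otherwise apply Lemma 5.1 to $A=Z(N)$. The group $N$ acts on $\Omega$ as a group $W$ of translations. Since $N$ is normal, $W$ is stable under the linear action of $G$. So $G/N$ acts transitively and affinely on $\Omega/W$. If $G_e$ is the stabilizer of $e\in\Omega$, then $Q_1=G_eN/N$ is a point stabilizer for this action.

By Lemma 2.1 applied to $A$, the group $G_e/A$ is of central type. Its normal subgroup $(G_e\cap N)/A$ lies in $N/Z(N)$, so it has class at most $d-1$. The corresponding quotient is $Q_1$, and the induction hypothesis applies. ∎

### 5.2 A group with few affine actions

Let $\mathcal D$ be the quaternion division algebra over $\mathbb Q_p$. Let $P$ be a uniform open pro-$p$ subgroup of the norm-one group $\mathrm{SL}_1(\mathcal D)$, and put $P_j=P^{p^j}$. We use the following standard facts [DDMS, Chapters 3, 4, 8 and 9].

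- Such a $P$ exists, and every closed subgroup of $P$ is topologically generated by three elements.
- The $P_j$ are open normal subgroups that form a neighbourhood basis of 1, and $P_j/P_{2j}\cong(\mathbb Z/p^j)^3$.
- Continuous homomorphisms between $p$-adic Lie groups are analytic.

The next proof ends with the classical use of Whitehead's lemma to exclude affine structures on semisimple Lie algebras.

**Lemma 5.3.** *For each open subgroup $H\le P$ there is a number $b(H)$ with the following property. If $H$ acts continuously, transitively and affinely on a finite abelian group $M$, then $|M|\le b(H)$.*

*Proof.* Any such $M$ is a $p$-group.

**The rank of $M$ is bounded.** The group $H$ acts transitively on $M/pM\cong\mathbb F_p^n$. Its image $\bar H$ is a $p$-subgroup of the affine group, and hence of $\mathrm{GL}_{n+1}(\mathbb F_p)$. After conjugation, $\bar H\le1+J$, where $J$ is the algebra of strictly upper triangular matrices.

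The series $\bar H\cap(1+J^{2^i})$ has at most $\lceil\log_2(n+1)\rceil$ non-trivial factors. Each factor is elementary abelian and generated by three elements. Since $p^n\le|\bar H|$, we get

$$n\le3\lceil\log_2(n+1)\rceil .$$

So $n\le n_0$ for an absolute constant $n_0$.

**Passing to a limit.** Suppose that $|M|$ is unbounded. Then the exponent of $M$ is unbounded. Let $\mathcal S_j$ be the set of isomorphism classes of such actions on groups of exponent exactly $p^j$.

Each $\mathcal S_j$ is non-empty, since we can replace $M$ by $M/p^jM$. It is finite, since $|M|\le p^{jn_0}$ and $H$ is topologically finitely generated. Reduction modulo $p^j$ maps $\mathcal S_{j+1}$ to $\mathcal S_j$, so König's lemma gives a compatible sequence of actions.

Its inverse limit is an infinite $\mathbb Z_p$-module with at most $n_0$ generators, on which $H$ acts continuously and affinely. The action is transitive, because each orbit is compact and dense. Factoring out the torsion submodule, we obtain a transitive affine action of $H$ on $\mathbb Z_p^k$ for some $k\ge1$.

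**The contradiction.** Put $W=\mathbb Q_p^k$. The orbit map $\pi:H\to W$, $h\mapsto h\cdot0$, is analytic, and it has constant rank by equivariance. This rank is $k$. Otherwise, by compactness, its image $\mathbb Z_p^k$ would lie in finitely many submanifolds of smaller dimension.

So the differential of $\pi$ at 1 is a surjective Lie algebra 1-cocycle $\mathfrak h\to W$. Here $\mathfrak h$ is the Lie algebra of trace-zero quaternions, a form of $\mathfrak{sl}_2$. By Whitehead's lemma the cocycle is $y\mapsto yw$ for some $w\in W$. Hence $W=\mathfrak hw$.

Over an algebraic closure, $W$ is therefore a non-zero $\mathfrak{sl}_2$-module of dimension at most 3 with no trivial summand. It is the adjoint module or the standard module.

In the adjoint case $\dim[\mathfrak h,w]\le2$, which contradicts $W=\mathfrak hw$. In the standard case the representation is an isomorphism $\mathfrak h\cong\mathfrak{sl}_2(\mathbb Q_p)$. But the Killing form of $\mathfrak h$ is a non-zero multiple of the reduced norm and so is anisotropic, while that of $\mathfrak{sl}_2(\mathbb Q_p)$ is isotropic. ∎

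*Proof of Theorem 3(b).* Let $\mathcal H_0=\{P\}$. Let $\mathcal H_{i+1}$ consist of all open subgroups of index at most $b(H)$ in some $H\in\mathcal H_i$. These sets are finite, because a topologically finitely generated profinite group has finitely many open subgroups of each index. Choose $j\ge1$ such that

$$P_j\le H\quad\text{and}\quad p^j>b(H)\qquad\text{for all }H\in\mathcal H_d .$$

We claim that $Q=P/P_{2j}$ has the required property.

Suppose that $Q\cong G/N$, with $G$ of central type and $N$ nilpotent of class at most $d$. Take the chain from Lemma 5.2. By Lemma 5.3 and induction on $i$, the preimage of $Q_i$ in $P$ belongs to $\mathcal H_i$. So $H/P_{2j}$ has a non-degenerate cocycle for some $H\in\mathcal H_d$.

This group contains the abelian normal subgroup $A=P_j/P_{2j}\cong(\mathbb Z/p^j)^3$. Every alternating bicharacter of $A$ has the form $(x,y)\mapsto\zeta^{x^{\mathsf T}Cy}$, where $\zeta$ is a primitive $p^j$-th root of unity and $C$ is a skew-symmetric $3\times3$ integer matrix. Such a matrix is singular, so it kills a primitive integer vector. The radical of the bicharacter therefore contains an element of order $p^j$.

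By Lemma 5.1, $H$ acts transitively and affinely on an abelian group of order at least $p^j>b(H)$. This contradicts Lemma 5.3. ∎

**Remark.** Theorem 3(b) concerns the nilpotency class of the kernel. I do not know whether its derived length can be bounded independently of $Q$.
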